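\documentclass[11pt, reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\pp}{{\mathcal P}}
\newcommand{\qq}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Multiple and pairwise intersection properties are incompatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ff\subset 2^{[n]}$ be a family in which every $r$ members share at least $s$ elements, where $r\ge 3$, and every two members share more than $160(s+2)$ elements. We show that $|\ff|\le p(r,s)2^{n-1}$, where $p(r,s)$ is the largest density permitted by the first condition alone. This bound is asymptotically sharp. The case $r=3$ confirms a conjecture of Frankl and Kupavskii, previously known only for $s=1$.
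\end{abstract}
\maketitle

\section{Introduction}
Write $[n]:=\{1,\ldots,n\}$. A {\it family} is a subset $\ff$ of the power set $2^{[n]}$, and its {\it density} is $|\ff|/2^n$. It is an {\it up-set} if it contains all supersets of its members.

\begin{defn}
Let $r\ge 2$ and $s\ge 1$ be integers. We call a family {\it $r$-wise $s$-intersecting} if any $r$ of its members, not necessarily distinct, have at least $s$ common elements. The largest size of such a family in $2^{[n]}$ is denoted by $m(n,r,s)$.
\end{defn}

Adding a new point to the ground set shows that $m(n+1,r,s)\ge 2m(n,r,s)$, so we may define
$$p(r,s):=\lim_{n\to\infty}\frac{m(n,r,s)}{2^n}=\sup_n\frac{m(n,r,s)}{2^n}.$$
The supersets of $[s]$ form an $r$-wise $s$-intersecting family, and no such family contains two complementary sets. Hence
\begin{equation}\label{eqp}
2^{-s}\le p(r,s)\le \tfrac12 .
\end{equation}
For $r=2$ the extremal problem was solved long ago. Put $b(N,h):=2^{-N}\sum_{i\le h}\binom Ni$.

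\begin{thm}[Katona \cite{Kat}]\label{thmkat}
If $n\ge t\ge 1$ and $h=\lfloor (n-t)/2\rfloor$, then $m(n,2,t)=2^n\,b(t+2h,h)$. In particular, $p(2,t)=\frac12$ for every $t$.
\end{thm}

For $r\ge 3$, Frankl \cite{F91,F19} showed that $p(r,s)=2^{-s}$ whenever $s\le 2^r-r-1$. To our knowledge, $p(r,s)$ has not been determined in general, even for $r=3$.

Frankl and Kupavskii \cite{FK} asked what happens when two such conditions are imposed together. Let $M(n,r,s,t)$ be the largest size of a family in $2^{[n]}$ that is both $r$-wise $s$-intersecting and $2$-wise $t$-intersecting.

\medskip
\textbf{Example. } Take a largest $r$-wise $s$-intersecting family $\aaa$ and a largest $2$-wise $t$-intersecting family $\bb$ in $2^{[n]}$. Both are up-sets, so Kleitman's lemma \cite{Kl} gives $|\aaa\cap\bb|\ge|\aaa||\bb|/2^n$. Since $\aaa\cap\bb$ has both properties,
\begin{equation}\label{eqlow}
M(n,r,s,t)\ge 2^{-n}\,m(n,r,s)\,m(n,2,t).
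\end{equation}
For fixed $r,s,t$ the right-hand side is $(1-o(1))\,p(r,s)2^{n-1}$.
\medskip

Following \cite{FK}, we call the two properties {\it incompatible} if this example is asymptotically optimal, that is, if $M(n,r,s,t)/2^n\to p(r,s)/2$. Frankl and Kupavskii proved that $M(n,3,1,t)\le 2^{n-2}$ for $t=38$, and for $t=32$ in the journal version of their paper. They conjectured that $t=3$ suffices. Banerjee confirmed this, and also found $M(n,3,1,3)$ for every $n$.

\begin{thm}[Banerjee \cite{Ban}]\label{thmban}
For all $n$ we have $M(n,3,1,3)\le 2^{n-2}$.
\end{thm}

These results concern $s=1$. The journal version of \cite{FK} predicts the same phenomenon for all $s$, see also \cite[Conjecture 2]{Ban}.

\begin{conj}[Frankl--Kupavskii]\label{conj}
For each $s\ge1$ there is $t_0(s)$ such that the $3$-wise $s$-intersecting and the $2$-wise $t$-intersecting properties are incompatible whenever $t\ge t_0(s)$.
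\end{conj}

Banerjee lists every case $s\ge 2$ as open and explains why his argument does not extend to them. Our main result proves the conjecture, for all $r\ge 3$ and with a threshold linear in $s$.

\begin{thm}\label{thmmain}
Let $r\ge3$, $s\ge 1$ and $t>160(s+2)$. If $\ff\subset 2^{[n]}$ is $r$-wise $s$-intersecting and $2$-wise $t$-intersecting, then
\begin{equation}\label{eqmain}
|\ff|\le p(r,s)\,2^{n-1}.
\end{equation}
\end{thm}

By \eqref{eqlow}, this bound is asymptotically sharp. For $s\le 2^r-r-1$ it reads $|\ff|\le 2^{n-s-1}$. The order of the threshold is also best possible: for $t\le s$ the second hypothesis follows from the first, and \eqref{eqmain} fails for large $n$. Thus the least valid $t_0(s)$ satisfies
$$s+1\le t_0(s)\le 160s+321.$$
We have not optimized the constants, and for $s=1$ Theorem~\ref{thmban} gives a much better threshold.

We deduce Theorem~\ref{thmmain} from an inequality in which pairwise intersections do not appear. A family $\ff$ is {\it initial} if $(F\setminus\{j\})\cup\{i\}\in\ff$ whenever $F\in\ff$, $j\in F$, $i\notin F$ and $i<j$.

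\begin{thm}\label{thmtop}
Let $r\ge 3$, $s\ge1$ and $n\ge w:=160(s+2)$. If $\ff\subset 2^{[n]}$ is an $r$-wise $s$-intersecting initial up-set, then
\begin{equation}\label{eqtop}
|\ff|\le p(r,s)\,2^{w}\,\big|\{F\in\ff:[w]\subset F\}\big|.
\end{equation}
\end{thm}

This inequality also shows that the example remains asymptotically optimal when $t$ grows with $n$, even in the range where its density tends to zero.

\begin{cor}\label{corgrow}
Fix $r\ge3$ and $s\ge 1$. If $t=t(n)>160(s+2)$ and $t=o(n)$, then
$$M(n,r,s,t)=(1+o(1))\,p(r,s)\,m(n,2,t).$$
\end{cor}

Let $\sigma^k(\ff)$ consist of all sets obtained from a member of $\ff$ by deleting at most $k$ elements. Another conjecture in \cite{FK} states that $|\sigma^1(\ff)|\ge2|\ff|$ for every $3$-wise $1$-intersecting up-set. We do not settle it, but we obtain the conjectured factor, and its analogue for all $r$ and $s$, after a number of steps that is independent of $n$.

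\begin{cor}\label{corsh}
Let $r\ge3$, $s\ge1$ and $w=160(s+2)$. Every $r$-wise $s$-intersecting up-set $\ff\subset2^{[n]}$ satisfies $|\sigma^w(\ff)|\ge |\ff|/p(r,s)$.
\end{cor}

Section~\ref{secpre} collects the tools and derives Theorem~\ref{thmmain} and both corollaries from Theorem~\ref{thmtop}. The latter is proved in Section~\ref{secproof}. The proof needs neither the value of $p(r,s)$ nor a description of the families attaining it.

\section{Preliminaries}\label{secpre}

We use the shifting operation of Erd\H os, Ko and Rado \cite{EKR}. For $i<j$, the shift $S_{ij}$ replaces each $F\in\ff$ such that $j\in F$ and $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless that set is already in $\ff$. The following facts are standard, cf.\ \cite{F87}.
\begin{itemize}
\item[(S1)] A shift acts separately on each layer $\{F\in\ff:|F|=k\}$ and keeps its size. It fixes initial families, and a finite sequence of shifts makes any family initial.
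\item[(S2)] Shifts take up-sets to up-sets and preserve the $r$-wise $s$-intersecting property for all $r,s$.
\item[(S3)] If $\aaa\subset\bb$, then $S_{ij}(\aaa)\subset S_{ij}(\bb)$. Moreover, $\sigma^k(S_{ij}(\ff))\subset S_{ij}(\sigma^k(\ff))$.
\end{itemize}

\begin{defn}
For $\ff\subset2^{[n]}$ and $0\le k\le n$, put
$$N_k(\ff):=\big|\{F\in\ff:[k]\subset F\}\big|\qquad\text{and}\qquad d_k(\ff):=2^{k-n}N_k(\ff).$$
\end{defn}
Thus $d_k(\ff)\in[0,1]$ is the density of $\ff$ among the supersets of $[k]$, and \eqref{eqtop} says that $d_0(\ff)\le p(r,s)d_w(\ff)$.

To control the growth of $d_k$ we need the edge-isoperimetric inequality for the cube, that is, the graph on $2^{[N]}$ in which two sets are adjacent if they differ in one element. Put $\varphi(x):=x\log_2(1/x)$ for $0<x\le 1$, and $\varphi(0):=0$.

\begin{thm}[\cite{Har,Hart}]\label{thmiso}
If $\aaa\subset2^{[N]}$ has density $x$, then at least $2^N\varphi(x)$ edges of the cube join $\aaa$ to $2^{[N]}\setminus\aaa$.
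\end{thm}

\begin{lem}\label{lemgrow}
Let $\ff\subset2^{[n]}$ be an initial up-set, and write $d_k=d_k(\ff)$. For $0\le k<n$ we have
\begin{equation}\label{eqgrow}
d_{k+1}-d_k\ge\frac1n\max\{\varphi(d_k),\varphi(1-d_k)\}.
\end{equation}
In particular, $d_0\le d_1\le\ldots\le d_n$.
\end{lem}
\begin{proof}
The family $\aaa:=\{F\setminus[k]:[k]\subset F\in\ff\}$ is an up-set of density $d_k$ in a cube of dimension $N:=n-k$. For $k<i\le n$, let $a_i$ be the number of its members containing $i$. As $\aaa$ is an up-set, exactly $2a_i-|\aaa|$ edges in direction $i$ leave it. As $\ff$ is initial, $a_i\le a_{k+1}=2^{N-1}d_{k+1}$. So at most $N2^N(d_{k+1}-d_k)$ edges leave $\aaa$. Now apply Theorem~\ref{thmiso} to $\aaa$ and to its complement in the cube.
\end{proof}

Next we derive the other results of the introduction from Theorem~\ref{thmtop}. Throughout, $w=160(s+2)$.

\begin{proof}[Theorem~\ref{thmtop} implies Theorem~\ref{thmmain}]
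We may assume that $\ff\ne\emptyset$, so that $n\ge t>w$. Replacing $\ff$ by the up-set it generates and then shifting, we may also assume that $\ff$ is an initial up-set. The family $\{F\setminus[w]:[w]\subset F\in\ff\}$ is $2$-wise $(t-w)$-intersecting on $n-w$ points. Therefore \eqref{eqtop} gives
\begin{equation}\label{equp}
|\ff|\le p(r,s)\,2^w\,m(n-w,2,t-w).
\end{equation}
Since $m(n-w,2,t-w)\le 2^{n-w-1}$, the bound \eqref{eqmain} follows.
\end{proof}

\begin{proof}[Theorem~\ref{thmtop} implies Corollary~\ref{corgrow}]
In view of \eqref{eqlow} and \eqref{equp}, it suffices to show that $2^wm(n-w,2,t-w)=(1+o(1))m(n,2,t)$. By Theorem~\ref{thmkat}, this means
$$b(t+2h-w,h)=(1+o(1))\,b(t+2h,h),\qquad\text{where } h=\lfloor(n-t)/2\rfloor.$$
Suppose that $h\to\infty$ and $N=(2+o(1))h$. Then $\binom N{h-j}=(1+o(1))\binom Nh$ for each fixed $j$, and so $2^{-N}\binom Nh=o(b(N,h))$. Pascal's identity now gives
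$$b(N-1,h)-b(N,h)=2^{-N}\binom{N-1}h=o(b(N,h)).$$
It remains to apply this $w$ times.
\end{proof}

\begin{proof}[Theorem~\ref{thmtop} implies Corollary~\ref{corsh}]
Assume that $\ff\neq\emptyset$. If $n<w$, then $\sigma^w(\ff)=2^{[n]}$ and the claim follows from the definition of $p(r,s)$. Let $n\ge w$. By (S1)--(S3), we may assume that $\ff$ is initial. Every $X\subset[n]$ with $X\cup[w]\in\ff$ belongs to $\sigma^w(\ff)$. Hence $|\sigma^w(\ff)|\ge2^wN_w(\ff)\ge|\ff|/p(r,s)$.
\end{proof}

\section{Proof of Theorem~\ref{thmtop}}\label{secproof}

Fix $r\ge3$ and $s\ge1$. Call a family {\it admissible} if it is an $r$-wise $s$-intersecting initial up-set; the empty family is allowed. Put
$$p:=p(r,s),\qquad u:=7s,\qquad w:=160(s+2),\qquad v:=w-1,\qquad \gamma:=2^{-7s-6}.$$

The proof is by induction on $n$. We replace an admissible family on $n$ points by two admissible families on $n-1$ points, and there are two ways of doing this. The first may lose an exponentially small amount of density, but on average increases none of the $d_k$. The second loses no density on average, but may increase the $d_k$. We use the second to prove a weak form of \eqref{eqtop}. Together with Lemma~\ref{lemgrow}, this weak form will allow us to absorb the loss in the first.

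Both constructions are variants of the generating set method of Ahlswede and Khachatrian \cite{AK}. The choice of the set $R$ below is an $r$-wise form of their averaging over a single point. Banerjee \cite{Ban} used this method for $s=1$, and the bad tuples below correspond to his sharp triples.

\begin{prop}\label{propred}
Let $n>10s$ and let $\ff\subset2^{[n]}$ be admissible. There is a number $\delta$ with
\begin{equation}\label{eqdelta}
0\le\delta\le2^{-n/32-n/20}
\end{equation}
for which both of the following hold.
\begin{itemize}
\item[(i)] There are admissible $\G,\h\subset2^{[n-1]}$ such that, for all $0\le k<n$,
$$\frac{d_0(\G)+d_0(\h)}2=d_0(\ff)-\delta,\qquad \frac{d_k(\G)+d_k(\h)}2\le d_k(\ff).$$
\item[(ii)] There are admissible $\G,\h\subset2^{[n-1]}$ such that, for all $0\le k<n$,
$$\frac{d_0(\G)+d_0(\h)}2\ge d_0(\ff)+\frac\delta{50},\qquad \frac{d_k(\G)+d_k(\h)}2\le d_k(\ff)+2^k\delta.$$
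\end{itemize}
Here $d_k(\G)$ and $d_k(\h)$ are taken with respect to the ground set $[n-1]$.
\end{prop}

\begin{proof}
For $A\subset[n-1]$, write $\bar A:=[n-1]\setminus A$. Define
$$\ff_0:=\{A\subset[n-1]:A\in\ff\},\qquad\ff_1:=\{A\subset[n-1]:A\cup\{n\}\in\ff\},\qquad\pp:=\ff_1\setminus\ff_0.$$
The families $\ff_0\subset\ff_1$ are initial. Since $\ff$ is initial,
\begin{equation}\label{eqadd}
A\cup\{x\}\in\ff_0\qquad\text{for all } A\in\ff_1\text{ and }x\in\bar A.
\end{equation}
Consequently, every family lying between $\ff_0$ and $\ff_1$ is an up-set.

Put $\ell:=(n-s)/r$. Split $\pp$ into $\pp_<$, $\pp_=$ and $\pp_>$ according to whether $|\bar A|$ is smaller than, equal to or larger than $\ell$, and set $\delta:=2^{-n}|\pp_=|$. If $\pp_=\ne\emptyset$, then $\ell$ is an integer with $0<\ell<n/3$. From $\binom n\ell2^{n-\ell}\le3^n$ we then get $\delta\le3^n2^{-5n/3}$. This proves \eqref{eqdelta}, because $\frac53-\log_23>0.0817>\frac1{32}+\frac1{20}$.

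Call a tuple $(A_1,\ldots,A_r)$ of members of $\ff_1$ {\it bad} if $I:=A_1\cap\ldots\cap A_r$ has fewer than $s$ elements. We claim that in a bad tuple
\begin{equation}\label{eqbad}
A_1,\ldots,A_r\in\pp,\qquad \bar A_1,\ldots,\bar A_r\text{ are pairwise disjoint},\qquad\sum_{i=1}^r|\bar A_i|=r\ell.
\end{equation}
Indeed, the sets $A_i\cup\{n\}$ lie in $\ff$, so $|I|=s-1$. If, say, $A_1\in\ff_0$, then $A_1,A_2\cup\{n\},\ldots,A_r\cup\{n\}$ are members of $\ff$ with intersection $I$, which is impossible. If, say, $x\in\bar A_1\cap\bar A_2$, then by \eqref{eqadd} the sets $A_1\cup\{x\},A_2\cup\{n\},\ldots,A_r\cup\{n\}$ give the same contradiction. Thus the sets $\bar A_i$ partition $[n-1]\setminus I$, which has $n-s=r\ell$ elements. This proves \eqref{eqbad}.

For $\qq\subset\pp_=$, define
$$\G(\qq):=\ff_0\cup\pp_<\cup\qq,\qquad\h(\qq):=\ff_0\cup\pp_>\cup\qq.$$
By \eqref{eqbad}, a bad tuple inside $\G(\qq)$ or inside $\h(\qq)$ must consist of members of $\qq$. Moreover, $N_k(\ff)=2N_k(\ff_0)+N_k(\pp)$ for $k<n$. Hence, for all $\qq',\qq''\subset\pp_=$,
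\begin{equation}\label{eqavg}
\frac{d_k(\G(\qq'))+d_k(\h(\qq''))}2=d_k(\ff)+2^{k-n}\big(N_k(\qq')+N_k(\qq'')-N_k(\pp_=)\big).
\end{equation}

To prove (i), take $\G(\emptyset)$ and $\h(\emptyset)$. These up-sets contain no bad tuple. They are initial, since each of their layers is a layer of $\ff_0$ or of $\ff_1$. The two required relations follow from \eqref{eqavg}.

If $\pp_==\emptyset$, then $\delta=0$ and the same families prove (ii). Otherwise $\ell\ge1$, so $n-1\ge r$. Choose an $(r-1)$-element set $R\subset[n-1]$ uniformly at random. As $n>10s$, we have $\ell/(n-1)>0.9/r$. So each $A\in\pp_=$ satisfies
$$\Pr(R\subset A)\le\Big(1-\frac\ell{n-1}\Big)^{r-1}\le\Big(1-\frac{0.9}r\Big)^{r-1}\le0.49.$$
For the last step, note that the power equals $0.49$ for $r=3$, equals $0.775^3<0.47$ for $r=4$, and is at most $e^{-0.72}<0.49$ for $r\ge5$. We can therefore fix $R$ such that $\qq:=\{A\in\pp_=:R\not\subset A\}$ has at least $0.51|\pp_=|$ members.

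It is impossible for $r$ pairwise disjoint sets all to meet $R$. By \eqref{eqbad}, there is no bad tuple in $\qq$, and so $\G(\qq)$ and $\h(\qq)$ are $r$-wise $s$-intersecting. Shift each of them, within $[n-1]$, until it becomes initial. By (S1) and (S3), they stay between $\ff_0$ and $\ff_1$, and only the layer of sets with $|\bar A|=\ell$ can change. We thus obtain admissible families $\G(\qq')$ and $\h(\qq'')$, where $\qq',\qq''\subset\pp_=$ and $|\qq'|=|\qq''|=|\qq|$. The last bracket in \eqref{eqavg} is at least $0.02|\pp_=|$ for $k=0$, and it is at most $|\pp_=|$ for every $k$. This proves (ii).
\end{proof}

Here is the weak form of \eqref{eqtop}. It shows that an admissible family of nearly maximum density contains nearly all supersets of $[u]$.

\begin{prop}\label{propstab}
If $n\ge10s$ and $\ff\subset2^{[n]}$ is admissible, then
\begin{equation}\label{eqstab}
d_0(\ff)\le p-\gamma\big(1-d_u(\ff)\big).
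\end{equation}
\end{prop}
\begin{proof}
We use induction on $n$, starting with $n=10s$. If $[u]\in\ff$, then $d_u(\ff)=1$ and \eqref{eqstab} holds by the definition of $p$. If $[u]\notin\ff$, then all members of $\ff$ have more than $7s$ elements, because $\ff$ is an initial up-set. Hoeffding's bound $\sum_{i\ge n/2+a}\binom ni\le2^ne^{-2a^2/n}$ with $a=2s$, followed by \eqref{eqp}, gives
$$d_0(\ff)\le e^{-0.8s}\le0.45^s\le0.9\cdot2^{-s}\le p-\gamma.$$

For $n>10s$, apply the induction hypothesis to the two families from Proposition~\ref{propred}(ii) and average. We get
$$d_0(\ff)+\frac\delta{50}\le p-\gamma\big(1-d_u(\ff)\big)+\gamma2^u\delta.$$
Since $\gamma2^u=\frac1{64}<\frac1{50}$, the inequality \eqref{eqstab} follows.
\end{proof}

Next we show that either \eqref{eqtop} holds already with $v$ in place of $w$, or the gap between $d_v$ and $d_w$ is much larger than the bound \eqref{eqdelta}.

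\begin{prop}\label{propgap}
Let $n\ge w$, let $\ff\subset2^{[n]}$ be admissible, and write $d_k=d_k(\ff)$. Then either $d_0\le p\,d_v$ or
\begin{equation}\label{eqgap}
d_w-d_v\ge2^{-7s-11-n/32}.
\end{equation}
\end{prop}
\begin{proof}
Put $\eps:=2^{-n/32}$ and note that
\begin{equation}\label{eqphi}
\frac{\varphi(x)}n\ge\frac x{32}\qquad\text{for }0\le x\le\eps.
\end{equation}
We distinguish three cases according to the size of $d_v$.

\textbf{Case 1. $d_v\le\gamma\eps$. } For each $k<v$ we have $d_k\le\eps$, so \eqref{eqgrow} and \eqref{eqphi} give $d_{k+1}\ge\frac{33}{32}d_k$. As $(33/32)^{32}\ge2$ and $v\ge32s$, we obtain $d_0\le2^{-s}d_v\le p\,d_v$.

\textbf{Case 2. $1-d_v\le\gamma\eps$. } We first show that
\begin{equation}\label{eqdecay}
1-d_v\le\gamma(1-d_u).
\end{equation}
This is immediate if $1-d_u\ge\eps$. Otherwise $1-d_k<\eps$ for all $k\ge u$. Then \eqref{eqgrow} and \eqref{eqphi} give $1-d_{k+1}\le\frac{31}{32}(1-d_k)$ for $u\le k<v$. We have $v-u\ge153(s+1)$, and $(31/32)^{153}<2^{-7}$ because $153\ln\frac{32}{31}>4.857>7\ln2$. Thus $1-d_v\le2^{-7s-7}(1-d_u)$, and \eqref{eqdecay} holds again.

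Combining \eqref{eqstab} with \eqref{eqdecay} yields
$$d_0\le p-(1-d_v)\le p-p(1-d_v)=p\,d_v.$$

\textbf{Case 3. $\gamma\eps<d_v<1-\gamma\eps$. } The number $x:=\min\{d_v,1-d_v\}$ lies in the interval $[\gamma\eps,\frac12]$. At both endpoints of this interval, $\varphi$ is at least $\gamma\eps n/32$. At the left endpoint this follows from \eqref{eqphi}. At the right endpoint it follows from $\varphi(\frac12)=\frac12\ge\gamma$ and $\eps n/32\le1$. Since $\varphi$ is concave, $\varphi(x)\ge\gamma\eps n/32$. Now \eqref{eqgrow} with $k=v$ gives $d_w-d_v\ge\gamma\eps/32$, which is \eqref{eqgap}.
\end{proof}

We can now prove Theorem~\ref{thmtop}. For $n\ge v$, put $\eta_n:=2^{(v-n)/20}\in(0,1]$. We show by induction on $n\ge v$ that every admissible $\ff\subset2^{[n]}$ satisfies
\begin{equation}\label{eqind}
d_0(\ff)\le p\big(\eta_n\,d_v(\ff)+(1-\eta_n)\,d_w(\ff)\big).
\end{equation}
For $n=v$ we have $\eta_n=1$, and the second term is omitted. For $n\ge w$ we have $d_v(\ff)\le d_w(\ff)$, so \eqref{eqind} implies \eqref{eqtop}.

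Let $n=v$. If $\ff$ is empty, both sides of \eqref{eqind} vanish. Otherwise $[v]\in\ff$, so $d_v(\ff)=1$ and \eqref{eqind} holds by the definition of $p$.

Let $n\ge w$, and write $d_k=d_k(\ff)$. If $d_0\le p\,d_v$, then \eqref{eqind} follows from $d_v\le d_w$. By Proposition~\ref{propgap}, we may therefore assume \eqref{eqgap}. Apply the induction hypothesis to the two families from Proposition~\ref{propred}(i) and average. We use the inequality in (i) for $k=v$ and, if $n>w$, also for $k=w$; when $n=w$, the coefficient $1-\eta_{n-1}$ is zero. This gives
\begin{align*}
d_0&\le p\big(\eta_{n-1}d_v+(1-\eta_{n-1})d_w\big)+\delta\\
&=p\big(\eta_nd_v+(1-\eta_n)d_w\big)+\delta-p(\eta_{n-1}-\eta_n)(d_w-d_v).
\end{align*}
Since $w/20=8s+16$ and $1-2^{-1/20}>0.034>2^{-5}$, we have
$$\eta_{n-1}-\eta_n=\big(1-2^{-1/20}\big)2^{(w-n)/20}\ge2^{8s+11-n/20}.$$
Using \eqref{eqp}, \eqref{eqgap} and \eqref{eqdelta}, we conclude that
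$$p(\eta_{n-1}-\eta_n)(d_w-d_v)\ge2^{-s}\cdot2^{8s+11-n/20}\cdot2^{-7s-11-n/32}=2^{-n/32-n/20}\ge\delta.$$
This establishes \eqref{eqind} and completes the proof of Theorem~\ref{thmtop}. \qed

\end{document}
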